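\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\vev}[1]{\langle #1\rangle}

\title{ABJM six-point amplitude at four loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The six-point amplitude of planar ABJM theory is known through three loops. At four loops, only its leading collinear logarithm has been predicted. We bootstrap the whole four-loop amplitude, up to an additive constant in its logarithm in each Euclidean region. We first obtain all of its collinear logarithms, at every twist, from the flux tube. We then assume that it has the same letters, last entries and analytic properties as the two-loop amplitude, and prove that these conditions have one and only one solution, modulo constants. The solution is a weight-four function, given by a single integral over dilogarithms. The problem is overdetermined: it is solvable only if the $\zeta_3$ term in the spinon energy takes the value predicted by integrability. We deduce the four-loop multi-particle factorization function and give conditions under which no new function appears at five loops.
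\end{abstract}

\section{Introduction}

Much of what is known about multi-loop amplitudes in planar $\mathcal N=4$ super-Yang-Mills (SYM) theory comes from two methods. One is the operator product expansion (OPE) for null polygons \cite{Alday:2010ku,Basso:2013vsa}, which describes the collinear limit in terms of excitations of an integrable flux tube. The other is the perturbative bootstrap, which looks for the amplitude in a prescribed space of polylogarithms \cite{Goncharov:2010jf,Dixon:2011pw}. The two work best together. The flux tube turns lower-loop data into discontinuities at the next order, and analyticity turns the discontinuities into a function. The symbol of the two-loop hexagon was recovered in this way in \cite{Gaiotto:2011dt}. At higher loops the method is sharpened by a restriction on the last entry of the symbol \cite{CaronHuot:2011ky,Dixon:2011pw}.

Far less is known in the three-dimensional theory of Aharony, Bergman, Jafferis and Maldacena (ABJM) \cite{Aharony:2008ug}. The first amplitude to depend on cross ratios has six legs. Its one-loop correction is a step function times a shifted tree \cite{Bargheer:2012cp,Bianchi:2012cq,Brandhuber:2012un}, and its two-loop correction was computed by Caron-Huot and Huang \cite{CaronHuot:2012hr}. Fang, Kuo and Yan \cite{Fang:2026} recently reached three loops and found that the logarithm of the amplitude is shifted by a constant. They observed that new functions can therefore first appear at four loops, and suggested a bootstrap at that order. Elsewhere, the eight-point amplitude is known at two loops \cite{He:2022lfz} and the four-point amplitude at three \cite{Bianchi:2014iia}. The four-loop four-point integrand has been integrated over all loop variables but one \cite{Li:2024lbw,Lagares:2024epo}.

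The flux tube was brought to bear on these amplitudes by Basso and Belitsky \cite{Basso:2018tif}. They showed that the tree and two-loop six-point amplitudes are reproduced, at all twists, by a single spinon dressed with small fermions. From this they predicted the coefficient of $\tau^2$ at four loops, where $\tau\to\infty$ is the collinear limit.

In this paper we go from that coefficient to the full four-loop function. The result is given in eqs.~\eqref{main} and \eqref{Omega}. Our strategy is that of \cite{Gaiotto:2011dt,Dixon:2011pw}, and our flux-tube input is that of \cite{Basso:2018tif}. The problem can be solved by hand because there are variables in which the two-loop amplitude is a sum of three squared logarithms. Like any bootstrap, ours rests on an ansatz, which we state in section~\ref{sec:ansatz} and do not derive from Feynman diagrams. Given the ansatz, existence and uniqueness are both proved.

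The paper is organized as follows. Section~\ref{sec:data} introduces the variables and the ansatz. In section~\ref{sec:ope} we compute the four-loop collinear logarithms. In section~\ref{sec:four} we present the amplitude, verify that it has these logarithms, prove that it is unique, and extract some predictions. Section~\ref{sec:disc} discusses what remains open. Two appendices contain the flux-tube integrals and the uniqueness proof in the second Euclidean region.

\section{Hexagon data}\label{sec:data}

We expand in the effective coupling $g$ of the integrable spin chain. Its relation to the 't~Hooft coupling $\lambda=N/k$ \cite{Minahan:2009aq,Leoni:2010tb} and the cusp anomalous dimension \cite{Gromov:2008qe} are
\beq\label{coupling}
g^2=\lambda^2-4\zeta_2\lambda^4+\ldots\,,\qquad \Gamma=2g^2-4\zeta_2g^4+\ldots\,.
\eeq
Four loops thus means order $g^4$. The index $j=1,2,3$ is always understood modulo 3.

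\subsection{Kinematics}

In three dimensions the cross ratios obey $(1-u_1-u_2-u_3)^2=4u_1u_2u_3$. This constraint is solved by
\beq
u_j=\cos^2\theta_j\,,\qquad |\theta_j|<\frac{\pi}{2}\,,\qquad \Theta\equiv\theta_1+\theta_2+\theta_3\in\{0,\pm\pi\}\,.
\eeq
The signs of the $\theta_j$ are the spinor sign factors that multiply $\arccos\sqrt{u_j}$ in the two-loop amplitude \cite{CaronHuot:2012hr}. We set $\chi_j=e^{2i\theta_j}$.

The Euclidean region $\Theta=0$ is a hexagon in the $\theta$ plane, centered at $u_j=1$. The region $\Theta=\pi$ is a triangle centered at $u_j=1/4$, and $\Theta=-\pi$ is its image under $\theta\to-\theta$. We take $\Theta=0$ or $\pi$ from now on. The edges $\theta_j=\pm\pi/2$ are the collinear limits.

Our main variables are
\beq\label{Lz}
L_j=i\theta_j+\log\frac{\cos\theta_{j+1}}{\cos\theta_{j+2}}\,,\qquad
z_j=e^{L_j-i\Theta}=\frac{1+1/\chi_{j+1}}{1+\chi_{j+2}}\,.
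\eeq
They satisfy $\sum_jL_j=i\Theta$ and $z_1z_2z_3=1$. The map from $\chi$ to $z$ is birational, because
\beq\label{q}
q_j\equiv i\tan\theta_j=z_{j+1}(z_j-1)\,,\qquad 1-q_{j+1}=z_{j+2}(1+q_j)\,.
\eeq
The letters $\{u_j,\,1-u_j,\,\chi_j\}$ and the letters $\{z_j,\,1-z_j,\,1+q_j\}$ therefore span the same eight-dimensional space of $d\log$ forms.

Near the edge $\theta_2=\pi/2$ we use the OPE coordinates $(\tau,\sigma,\phi)$ of \cite{Basso:2018tif},
\beq
\cot\theta_2=T\equiv e^{-\tau}\,,\qquad \tan\theta_3=T+\varepsilon e^{\sigma}\,,\qquad \varepsilon=\cos\phi\,.
\eeq
Here $\varepsilon=+1$ for $\Theta=\pi$, which is the case studied in \cite{Basso:2018tif}, and $\varepsilon=-1$ for $\Theta=0$. We also define
\beq
\hat\sigma=\sigma-\log(1-iT)\,,\qquad X=\hat\sigma-\frac{i\pi\varepsilon}{2}\,,\qquad w=e^X\,,\qquad b=\log\Big(2\cosh\frac X2\Big)\,,
\eeq
and $\rho=\tau-b$. Then $z_2=-1/w$, $z_1=-iT(1+w)$, and, exactly in $T$,
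\beq\label{LOPE}
L_1=-\rho+\frac{X+i\pi\varepsilon}{2}\,,\qquad L_2=-X+i(\pi-\Theta)\,,\qquad L_3=\rho+\frac{X+i\pi\varepsilon}{2}\,.
\eeq

\subsection{Two loop amplitude}

The six-point superamplitude is a sum of two Yangian invariants, each multiplied by a scalar function \cite{CaronHuot:2012hr,Fang:2026}. At even loop orders the two functions are exchanged by $\theta\to-\theta$, so it suffices to study one of them, which we call $M$. We choose the invariant that contributes to the combination $\mathcal W=\mathcal W_\psi+i\mathcal W_\phi$ of the components of \cite{Basso:2018tif}. At tree level, and up to a constant phase,
\beq\label{tree}
\mathcal W^{\rm tree}=\frac{e^{(\sigma-\tau)/2}}{(1-iT)(1-iT-i\varepsilon e^{\sigma})}\;\propto\;\frac{T^{1/2}}{(1-iT)^{3/2}}\,\frac{1}{2\cosh(X/2)}\,.
\eeq

Let $M_{\rm BDS}$ be the BDS factor \cite{Bern:2005iz}, which carries the infrared divergences and the dual conformal anomaly. We use the BDS-like normalization of \cite{Alday:2009dv,Caron-Huot:2016owq} and define
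\beq\label{Fdef}
F=\log\frac{M}{M_{\rm BDS}}+\frac{\Gamma}{4}\sum_j\Li_2(1-1/u_j)=\sum_{n\geqslant1}g^nF^{(n)}\,.
\eeq
The one-loop term is constant in each region. Up to a constant, the two-loop term of $\log(M/M_{\rm BDS})$ is \cite{CaronHuot:2012hr}
\beq
\frac12\sum_j\Big[\Li_2(1-u_j)+\frac12\log u_j\log u_{j+1}+\theta_j^2-i\theta_j\log\frac{u_{j+1}}{u_{j+2}}\Big]\,.
\eeq
Since $\Li_2(1-u)+\Li_2(1-1/u)=-\frac12\log^2u$, this gives
\beq\label{F2}
F^{(2)}=-\frac12\big(L_1^2+L_2^2+L_3^2\big)+{\rm const}\,.
\eeq

The quantity computed by the OPE is $\mathcal W=\mathcal W^{\rm tree}\,(M/M_{\rm BDS})\,e^{\Gamma r_6/4}$ \cite{Basso:2018tif}, with
\beq
r_6=2\zeta_2-\log(1-u_2)\log\frac{u_1u_2}{u_3(1-u_2)}-\log u_1\log u_3-\sum_j\Li_2(1-u_j)\,.
\eeq
Using the same dilogarithm identity, together with $u_2=T^2/(1+T^2)$ and $u_1/u_3=e^{2\sigma}/(1+T^2)$, we find
\beq\label{WF}
\log\frac{\mathcal W}{\mathcal W^{\rm tree}}=F+\frac{\Gamma}{2}\big(\tau^2+\sigma^2+\zeta_2\big)\,.
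\eeq

\subsection{Ansatz}\label{sec:ansatz}

By a \emph{pure function of weight at most $n$} we mean a linear combination, with constant complex coefficients, of iterated integrals of length at most $n$ in the eight $d\log$ forms above. We make four assumptions.
\begin{itemize}
\item[(i)] \emph{Flux tube.} The OPE of \cite{Basso:2018tif} holds in every collinear limit. States propagate with the integrable dispersion relations, and only one spinon with small fermions contributes through order $g^2$.
\item[(ii)] \emph{Letters.} $F^{(4)}$ is a pure function of weight at most four.
\item[(iii)] \emph{Last entry.} $dF^{(4)}=\sum_jW_j\,dL_j$, where the differences $W_j-W_k$ are pure functions.
\item[(iv)] \emph{Analyticity and symmetry.} $F^{(4)}$ is analytic inside each Euclidean region, is cyclically symmetric, and obeys $F^{(4)}(-\theta)=F^{(4)}(\theta)^*$. Its symbol is the same in all regions.
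\end{itemize}
The last clause of (iv) is not needed for $\Theta=0$. The two-loop function \eqref{F2} has properties (ii)--(iv).

Condition (iii) is also suggested by multi-particle factorization. The invariant \eqref{tree} has a three-particle pole at $w=-1$, where $\chi_1\to0$ and $\chi_3\to\infty$. As in SYM \cite{Dixon:2014iba}, one expects the amplitude to depend there on $u_1u_3/u_2$ alone. The general letter $\sum_j(\alpha_j\log\cos\theta_j+i\beta_j\theta_j+\eta_j\log\sin\theta_j)$ has this property in all three channels if and only if $\eta_j=0$ and $\beta_j-\beta_{j+1}=\alpha_j+\alpha_{j+1}$. Up to constants, the solutions are exactly the linear combinations of the $L_j$.

\section{Flux tube discontinuity}\label{sec:ope}

We now work out what assumption (i) implies at four loops. At each loop order the collinear expansion is a polynomial in $\tau$ whose coefficients are power series in $T$. We write $\doteq$ for equality up to a power series in $T$ with no explicit $\tau$.

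\subsection{Spinon exchange}

Let $u$ be the rapidity of the spinon, and let a prime denote $\partial/\partial(iu)$. We need the functions
\beq
\gamma=\psi(\tfrac12+iu)+\psi(\tfrac12-iu)-2\psi(1)\,,\qquad D=i\pi\tanh\pi u\,,\qquad Q=D'=\frac{\pi^2}{\cosh^2\pi u}\,.
\eeq
The energy and momentum of a spinon are half those of the SYM scalar \cite{Basso:2013pxa}. Eq.~(4.19) of \cite{Basso:2010in} then gives
\beq\label{energy}
E=\tfrac12+g^2\gamma+g^4\gamma_2+\ldots\,,\qquad \gamma_2=-2\zeta_2\gamma-\tfrac12\gamma''-6\zeta_3\,,\qquad ip=iu-g^2D+\ldots\,.
\eeq
A small fermion has energy $1+O(g^6)$. A spinon with $n$ small fermions therefore has energy $E+n$ to our accuracy.

We recall the weights of these states for $\varepsilon=1$ from sections 4.2 and 4.3 of \cite{Basso:2018tif}. At tree level the integrand for $\mathcal W$ is proportional to
\beq
T^{1/2}\,\frac{\pi\,e^{\pi u/2+iu\sigma}}{\cosh\pi u}\sum_{n\geqslant0}\frac{(iT)^n}{n!}\big(iu+\tfrac32\big)_n\,.
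\eeq
The sum equals $B=(1-iT)^{-3/2-iu}$. At order $g^2\tau^0$, the factor $B$ is replaced by
\beq
\big[\delta\mu-\sigma D+(2i\sigma-\pi\tanh\pi u)\,\partial_u+\partial_u^2\big]B\,,\qquad \delta\mu=-\tfrac14\gamma^2-\tfrac74Q+{\rm const}\,.
\eeq
The terms linear in $\sigma$ come from the corrections to the momenta.

The sum over small fermions thus shifts $\sigma$ to $\hat\sigma$. In terms of the normalized average
\beq\label{avg}
\vev f=2\cosh\frac X2\int\frac{du}{2\pi}\,\frac{\pi}{\cosh\pi u}\,e^{iuX}f(u)\,,
\eeq
the one-spinon sector contributes, at all twists,
\beq\label{onespinon}
\frac{\mathcal W}{\mathcal W^{\rm tree}}={\rm const}\times e^{g^2(\sigma^2-\hat\sigma^2)}\,\Big\langle e^{-\tau(E-1/2)}\big(1+g^2m+O(g^3)\big)\Big\rangle\,,
\eeq
where
\beq\label{m}
m=-\tfrac14\gamma^2-\tfrac74Q-\big(X+\tfrac{i\pi}{2}\big)D\,.
\eeq
The one-loop correction is part of the overall constant.

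The same formulae hold for $\varepsilon=-1$. To see this, note that the integrals of appendix~\ref{app:int} give
\beq
\vev{-\tau\gamma+m}=2\tau b-b^2+\tfrac14X^2+\tfrac{i\pi}{2}X+{\rm const}\,.
\eeq
By \eqref{LOPE} and \eqref{F2}, the right-hand side equals $F^{(2)}+\tau^2+\hat\sigma^2+{\rm const}$ for either sign of $\varepsilon$. So \eqref{onespinon} reproduces the tree and two-loop amplitudes in both regions. Its terms linear in $\sigma$ are those required by the dispersion relations, which do not depend on $\varepsilon$. The rest of the integrand is then fixed uniquely by Fourier inversion.

\subsection{Four loop logarithms}

All other states have weights of order $g^3$ or higher, and their energies are corrected at order $g^2$. They produce no logarithm before order $g^5$. Hence \eqref{WF} and \eqref{onespinon} determine every logarithm at four loops:
\beq
F^{(4)}\doteq2\zeta_2\tau^2+\tfrac12\tau^2\vev{\gamma;\gamma}-\tau\vev{\gamma;m}-\tau\vev{\gamma_2}\,,
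\eeq
where $\vev{f;h}=\vev{fh}-\vev f\vev h$. The averages are computed in appendix~\ref{app:int}. They involve
\beq
K=\Li_2(-1/w)-\Li_2(-w)\,,\qquad P=\Li_3(-w)+\Li_3(-1/w)\,,
\eeq
which obey $\partial_XP=-K$ and $\partial_XK=2b$, and they read
\beq\label{averages}
\begin{aligned}
\vev{\gamma;\gamma}&=\zeta_2-\tfrac12X^2\,,\\
\vev{\gamma;m}&=b\big(\zeta_2-\tfrac12X^2\big)+5\zeta_3-\tfrac12P+\tfrac{i\pi}{2}K\,,\\
\vev{\gamma_2}&=4\zeta_2b-P-4\zeta_3\,.
\end{aligned}
\eeq
Trading $\tau$ for $\rho=\tau-b$, we arrive at
\beq\label{disc}
F^{(4)}\doteq\rho^2\Big(\frac52\zeta_2-\frac14X^2\Big)+\rho\,a(X)\,,\qquad a=\frac32P-\frac{i\pi}{2}K-\zeta_3\,.
\eeq
This holds to all orders in $T$ and in both regions. The coefficient of $\tau^2$ is equivalent to the prediction of \cite{Basso:2018tif}, and the coefficient of $\tau$ is new. The logarithms on the other edges follow from the symmetries in (iv).

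\section{Four loop amplitude}\label{sec:four}

We can now state the result. Define the weight-two functions
\beq
J_j=-\tfrac12\big[\Li_2(q_j)+\Li_2(-q_j)\big]\,,\qquad N_j=\Li_2(-q_j)-\Li_2(q_j)\,,
\eeq
and let $\theta_*=(\Theta/3,\Theta/3,\Theta/3)$ be the center of the region. \emph{In each of the regions $\Theta=0$ and $\Theta=\pi$, conditions (i)--(iv) have a solution, which is unique up to the constant $C_\Theta$:}
\beq\label{main}
\boxed{\;F^{(4)}(\theta)=C_\Theta-\sum_{j=1}^3\int_{\theta_*}^{\theta}\big[L_j(\theta)-L_j(\tilde\theta)\big]\,\Omega_j(\tilde\theta)\,dL_j(\tilde\theta)\;}
\eeq
\emph{where}
\beq\label{Omega}
\boxed{\;\Omega_j=3J_j+\frac{z_j+1}{2(z_j-1)}\,N_j+N_{j+1}-N_{j+2}+L_{j+1}L_{j+2}-i\Theta L_j-4\zeta_2\;}
\eeq
The integral runs along any path inside the region, for instance a straight line. By \eqref{coupling} and \eqref{F2}, the coefficient of $\lambda^4$ in $F$ is given by the same formula with $4\zeta_2$ replaced by $8\zeta_2$.

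We first show that \eqref{main} is well defined and satisfies (ii)--(iv). We then check that it has the logarithms \eqref{disc}, and finally prove uniqueness.

\subsection{Path independence}

Introduce
\beq
\ell_j=\log\cos\theta_j\,,\qquad t_j=-\log q_j\,,\qquad b_j=\log\frac{1-z_j}{\sqrt{z_j}}\,,\qquad \rho_j=\tfrac12(L_{j+1}-L_{j+2})\,.
\eeq
Only the differentials of $t_j$ and $b_j$ will be used. Let $\varpi=dL_j\wedge dL_{j+1}$, which does not depend on $j$. From \eqref{q} we have
\beq\label{rules}
dt_j=-db_j-d\rho_j\,,\qquad dt_j\wedge dL_j=\varpi\,,\qquad dJ_j=\ell_j\,dt_j\,,\qquad dN_j=2i\theta_j\,dt_j\,.
\eeq
Consider the one-forms
\beq\label{omega}
\omega_j=-\Omega_j\,dL_j=-N_j\,db_j-R_j\,dL_j\,,
\eeq
where $R_j$ is \eqref{Omega} without its second term. That term can be written as
\beq\label{regular}
\frac{z_j+1}{2(z_j-1)}\,N_j=\frac{N_j}{2q_j}\Big(z_{j+1}+\frac1{z_{j+2}}\Big)\,.
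\eeq
Since $N_j=-2q_j+O(q_j^3)$, the $\omega_j$ are analytic throughout the region, including the lines $u_j=1$.

The key property is that $d\omega_j$ does not depend on $j$. Using \eqref{rules} and $dL_2=-\frac12dL_3-d\rho_3=-\frac12dL_1+d\rho_1$, we find
\beq
\begin{aligned}
dN_2\wedge db_2&=-2i\theta_2\,dt_2\wedge d\rho_2\,,\\
dR_2\wedge dL_2&=\big(3\ell_2+L_3-L_1+i\theta_1-i\theta_3\big)\varpi-2i\theta_3\,dt_3\wedge d\rho_3-2i\theta_1\,dt_1\wedge d\rho_1\,.
\end{aligned}
\eeq
The coefficient of $\varpi$ equals $\ell_1+\ell_2+\ell_3$. Therefore
\beq
d\omega_2=\sum_k\big(2i\theta_k\,dt_k\wedge d\rho_k-\ell_k\,\varpi\big)\,,
\eeq
which is cyclically symmetric.

Since $\sum_jL_j$ is constant and $dL_j\wedge\omega_j=0$, the integrand in \eqref{main} is a closed form. The integral is thus path independent. Differentiating it gives
\beq\label{dF}
dF^{(4)}=\sum_jW_j\,dL_j\,,\qquad d(W_j-W_k)=\omega_j-\omega_k\,.
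\eeq
As $N_j$ and $R_j$ are pure functions of weight two, this proves (ii) and (iii). Writing each letter through its logarithm, the symbol in both regions is
\beq
\begin{aligned}
\mathcal S[F^{(4)}]=\sum_j\Big[&-3\,\ell_j\otimes t_j\otimes L_j\otimes L_j+2i\theta_j\otimes t_j\otimes\big(t_j\otimes L_j-L_j\otimes\rho_j\big)\\
&-\big(L_{j+1}\otimes L_{j+2}+L_{j+2}\otimes L_{j+1}\big)\otimes L_j\otimes L_j\Big]\,.
\end{aligned}
\eeq

Cyclic symmetry is manifest. For the other symmetries we take $C_\Theta$ real and use that $J_j$ is real and $N_j$ imaginary. The exchange $\theta_1\leftrightarrow\theta_3$ maps $(L_1,L_2,L_3)$ to $-(L_3,L_2,L_1)^*$ and $(\Omega_1,\Omega_2,\Omega_3)$ to $(\Omega_3,\Omega_2,\Omega_1)^*$. Hence
\beq\label{refl}
F^{(4)}(\theta_3,\theta_2,\theta_1)=F^{(4)}(\theta_1,\theta_2,\theta_3)^*\,.
\eeq
For $\Theta=0$, the map $\theta\to-\theta$ conjugates every $L_j$ and $\Omega_j$, and so it conjugates $F^{(4)}$. For $\Theta=\pi$, this relation defines the function in the region $\Theta=-\pi$. This establishes (iv).

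\subsection{Collinear limit}

By symmetry it is enough to consider the edge $\theta_2=\pi/2$. The $L_j$ are affine in $(\rho,X)$, so \eqref{dF} gives
\beq\label{hess}
\begin{gathered}
\partial_\rho^2F^{(4)}=-(\Omega_1+\Omega_3)\,,\qquad
\partial_\rho\partial_XF^{(4)}=\tfrac12(\Omega_1-\Omega_3)\,,\\
\partial_X^2F^{(4)}=-\Omega_2-\tfrac14(\Omega_1+\Omega_3)\,.
\end{gathered}
\eeq

\subsubsection{Higher twists}

In the sum $\Omega_1+\Omega_3$ the function $N_2$ cancels, and $L_1$ and $L_3$ enter only through $L_1+L_3=X+i\pi\varepsilon$. The remaining ingredients $q_1$, $q_3$, $z_1$ and $1/z_3$ are analytic in $T$ at fixed $X$. So $\partial_\rho^2F^{(4)}$ is a power series in $T$. Since $\partial_\rho=-T\partial_T$ at fixed $X$, integrating twice produces logarithms only at order $T^0$. This is the structure of \eqref{disc}, and it remains to compare the terms of order $T^0$.

\subsubsection{Leading twist}

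At $T=0$ we have
\beq
q_1=1/w\,,\qquad q_3=-w\,,\qquad z_1=1/z_3=0\,,\qquad J_2=\tfrac12\tau^2+\tfrac14\zeta_2\,,\qquad N_2=-i\pi\tau\,.
\eeq
We insert these values and \eqref{LOPE} into \eqref{Omega}, and use the inversion relations
\beq
\begin{aligned}
\Li_2(-w)+\Li_2(-1/w)&=-\zeta_2-\tfrac12X^2\,,\\
\Li_2(w)+\Li_2(1/w)&=-\zeta_2-\tfrac12(X+i\pi\varepsilon)^2\,.
\end{aligned}
\eeq
The dependence on $\varepsilon$ cancels against the term $-i\Theta L_j$, and we obtain
\beq
\begin{aligned}
\Omega_{3,1}&=\tfrac14X^2-\tfrac52\zeta_2\pm\big(\rho X+\tfrac32K+i\pi b\big)\,,\\
\Omega_2&=\tfrac32\tau^2-\rho^2+\tfrac14X^2+\tfrac{i\pi}{2}X-\tfrac74\zeta_2+i\pi\tau\,\partial_Xb\,.
\end{aligned}
\eeq
Since $\partial_Xa=-\frac32K-i\pi b$, equations \eqref{hess} integrate to
\beq\label{LT}
F^{(4)}=\rho^2\Big(\frac52\zeta_2-\frac14X^2\Big)+\rho\,\big(a(X)+\delta\big)+h(X)+O(T)\,,
\eeq
with
\beq\label{h}
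\partial_Xh=-\frac32\int_0^Xb^2\,dX-\frac18X^3+3\zeta_2X-\frac{i\pi}{2}\Big(b^2+\frac12X^2\Big)+c\,.
\eeq
Here $\delta$ and $c$ are integration constants. The symmetry \eqref{refl} acts as $(\rho,X)\to(\rho^*,-X^*)$, so $\delta$ is real and $c$ is imaginary. Agreement with \eqref{disc} requires $\delta=0$.

\subsubsection{Matching at a corner}

We fix the constants at the corner ${\rm Re}\,X\to+\infty$, where the edge $\theta_2=\pi/2$ meets the edge $\theta_3=\varepsilon\pi/2$. By \eqref{regular}, near this corner each $\Omega_j$ is a polynomial in $\ell_2$ and $\ell_3$ whose coefficients are analytic in $\cos\theta_2$ and $\cos\theta_3$. The same is then true of the derivatives of $F^{(4)}$. Their leading terms are polynomials in $(\rho,X)$, which can be computed from either edge.

We compare the two computations for $\partial_{\rho_3}F^{(4)}$, where $\partial_{\rho_3}=\partial_X-\frac12\partial_\rho$ is the derivative at fixed $L_3$. For ${\rm Re}\,X\to\pm\infty$, up to exponentially small terms,
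\beq\label{asym}
a\to-\zeta_3\mp\Big(\frac14X^3+\frac32\zeta_2X+\frac{i\pi}{4}X^2+\frac{i\pi}{2}\zeta_2\Big)\,,\qquad
\int_0^Xb^2\,dX\to\frac{X^3}{12}\pm\zeta_3\,.
\eeq
The last constant is $\int_0^\infty\big[x\log(1+e^{-x})+\log^2(1+e^{-x})\big]dx=\frac34\zeta_3+\frac14\zeta_3$. From \eqref{LT}, the polynomial for $\partial_{\rho_3}F^{(4)}$ takes at $\rho=X=0$ the value
\beq\label{side1}
-\zeta_3-\tfrac12\delta+c+\tfrac{i\pi}{4}\zeta_2\,.
\eeq

On the other edge, symmetry gives \eqref{LT} with $(\rho,X)$ replaced by $(\rho_3,X_3)$, so that
\beq
\partial_{\rho_3}F^{(4)}=\rho_3\big(5\zeta_2-\tfrac12X_3^2\big)+a(X_3)+\delta\,.
\eeq
For $\Theta=\pi$ we have $X_3=-L_3$, with ${\rm Re}\,X_3\to-\infty$, and $\rho=X=0$ corresponds to $(\rho_3,X_3)=(\frac{i\pi}{4},-\frac{i\pi}{2})$. For $\Theta=0$ we have $X_3=L_3+i\pi$, with ${\rm Re}\,X_3\to+\infty$, and the corresponding point is $(-\frac{3i\pi}{4},\frac{i\pi}{2})$. With \eqref{asym}, the value of the polynomial is
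\beq\label{side2}
-\zeta_3+\delta+i\pi\zeta_2\quad(\Theta=\pi)\,,\qquad\qquad -\zeta_3+\delta-5i\pi\zeta_2\quad(\Theta=0)\,.
\eeq
Equating the real and imaginary parts of \eqref{side1} and \eqref{side2} yields
\beq\label{constants}
\delta=0\,,\qquad c=i\pi^2\Big(\Theta-\frac{7\pi}{8}\Big)\,.
\eeq
The function \eqref{main} therefore has exactly the logarithms \eqref{disc}. This completes the proof of existence.

\subsection{Uniqueness}\label{sec:unique}

We treat $\Theta=0$ here and $\Theta=\pi$ in appendix~\ref{app:tri}. Call a pure function \emph{regular} if it is analytic inside the hexagon and at generic points of its six edges. The difference $G$ of two solutions has no collinear logarithms, so it is regular. We show that a regular function of weight at most four that obeys (iii) is constant.

We use the standard fact that iterated integrals that are linearly independent over the constants remain so over the rational functions \cite{Chen,Brown}. The expansion $dG=\sum_xG_x\,d\log x$ over a basis of letters, with pure coefficients $G_x$, is therefore unique. It commutes with monodromy, so the $G_x$ are regular whenever $G$ is.

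\paragraph{The last two entries.}
We first find all pairs $(\beta_1,\beta_2)$ of constant linear combinations of the eight $d\log$ forms such that $\beta_1\wedge dL_1+\beta_2\wedge dL_2=0$. The residue of this equation along a curve in the $z$ torus is a constant combination of $dL_1$ and $dL_2$, which must vanish on the curve. On the curve $1+q_j=1-z_{j+1}+z_jz_{j+1}=0$, no nonzero combination vanishes. On the curve $z_j=1$, only multiples of $dL_j$ do. The solutions without poles on these curves are the constant symmetric $2\times2$ matrices. The space of solutions is thus six-dimensional.

Applying this to $d^2G=0$, with $dG=\sum_jW_jdL_j$, we conclude that $d(W_j-W_k)=\omega_j-\omega_k$, where now
\beq\label{fg}
\omega_j=f_j\,d\log(1-1/z_j)-\bar f_j\,d\log(1-z_j)\,.
\eeq
The six coefficients $f_j$ and $\bar f_j$ are independent regular functions of weight at most two. From \eqref{Lz},
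\beq
1-z_1\propto\frac{e^{-i\theta_2}\sin\theta_1}{\cos\theta_3}\,,\qquad 1-\frac1{z_1}\propto\frac{e^{i\theta_3}\sin\theta_1}{\cos\theta_2}\,.
\eeq
The forms $\omega_j-\omega_k$ must have no poles on the lines $\theta_l=0,\pm\pi/2$. Now $\omega_j$ has no pole at $\cos\theta_j=0$, and it is the only one of the three with a pole at $\sin\theta_j=0$. It follows that
\beq\label{bc}
f_j\big|_{\theta_{j+1}=\pm\pi/2}=0\,,\qquad \bar f_j\big|_{\theta_{j+2}=\pm\pi/2}=0\,,\qquad (f_j-\bar f_j)\big|_{\theta_j=0}=0\,.
\eeq

\paragraph{The first two entries.}
A regular function of weight one is affine in $\theta$. In the differential of a regular function of weight two, the coefficient of $d\log\cos\theta_j$ is affine and vanishes on both lines $\theta_j=\pm\pi/2$, so it is zero. The coefficient of $d\log\sin\theta_j$ vanishes at $\theta_j=0$, so it is proportional to $\theta_j$. The regular functions of weight at most two are therefore spanned by the quadratic polynomials in $\theta$ and the three functions $\kappa(\theta_j)$, where
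\beq
\kappa(\theta)=\int_0^\theta(x\cot x-\log2)\,dx\,.
\eeq
This function is odd and vanishes at $\pm\pi/2$.

On the line $\theta_2=\pi/2$, the functions $\kappa(\theta_1)$ and $\kappa(\theta_3)$ are independent modulo polynomials, because their derivatives have different poles. The general solution of \eqref{bc} is then
\beq
f_j=k_j\,\kappa(\theta_{j+1})+\alpha_j\Big(\theta_{j+1}^2-\frac{\pi^2}4\Big)\,,\qquad
\bar f_j=-k_j\,\kappa(\theta_{j+2})+\alpha_j\Big(\theta_{j+2}^2-\frac{\pi^2}4\Big)\,,
\eeq
with six constants $k_j$ and $\alpha_j$.

\paragraph{Closure.}
It remains to impose $d\omega_1=d\omega_2=d\omega_3$. Write $c_j=\cot\theta_j$ and $d\omega_j=-A_j\,d\theta_1\wedge d\theta_2$. Then
\beq\label{A1}
A_1=(c_1-i)\,\frac{df_1}{d\theta_2}+(c_1+i)\,\frac{d\bar f_1}{d\theta_3}\,,
\eeq
which evaluates to
\beq
A_1=k_1\big[\theta_2c_1c_2-\theta_3c_1c_3-i\theta_2c_2-i\theta_3c_3+2i\log2\big]-2\alpha_1\big[\theta_1c_1+i(\theta_2-\theta_3)\big]\,.
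\eeq
The other $A_j$ are its cyclic images. The identity $c_1c_2+c_2c_3+c_3c_1=1$ gives
\beq
\theta_3c_2c_3-\theta_1c_1c_2=\theta_2c_1c_2-\theta_3c_1c_3+\theta_3\,.
\eeq
The functions $1,c_1,c_2,c_3,c_1c_2,c_1c_3$ are linearly independent over polynomials in $\theta$. In the equation $A_1=A_2$, the coefficient of $c_1c_2$ gives $k_1=k_2\equiv k$. The coefficients of $c_1$ and $c_2$ give $2\alpha_1=2\alpha_2=ik$. What is left is
\beq
A_1-A_2=-4k\,\theta_3\,,
\eeq
so $k=0$. The equation $A_2=A_3$ removes $k_3$ and $\alpha_3$ in the same way.

All the $\omega_j$ thus vanish, and $G$ is affine in the $L_j$. Such a function has a logarithm on some edge unless it is constant. This proves uniqueness.

\medskip

The argument also shows that existence is a real test of the ansatz. Suppose that the constant $-6\zeta_3$ in the energy \eqref{energy} were changed, so that $a$ is shifted by a constant $\delta$. The difference between a solution of the modified problem and \eqref{main} would still have regular $W_j-W_k$. By the proof above, these differences would be constants. The edges would then require $W_3-W_1=W_1-W_2=W_2-W_3=\delta$, which forces $\delta=0$. The bootstrap thus reproduces the value of this constant, which was originally obtained from the Bethe ansatz.

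\subsection{Predictions}

\paragraph{Leading twist.}
Equations \eqref{LT}, \eqref{h} and \eqref{constants} give the complete twist-$1/2$ term at four loops, up to the additive constant. This includes the part without logarithms. Only the spinon contributes at this twist, so $h(X)$ encodes the order $g^4$ correction to its weight.

\paragraph{Multi-particle factorization.}
Take $w\to-1$ at fixed $T$, so that $X\to-i\pi\varepsilon$ and $\rho\to\frac12\log(4u_1u_3/u_2)$. Since $L_2$ tends to a constant, condition (iii) implies that the limit depends on $\rho$ alone. We may therefore evaluate it at small $T$ from \eqref{LT}, where $K\to0$ and $P\to2\zeta_3$. Including the two-loop term, we get
\beq
g^2F^{(2)}+g^4F^{(4)}\to-\big(g^2-4\zeta_2g^4\big)\rho^2+2\zeta_3\,g^4\rho+{\rm const}\,.
\eeq

\paragraph{Odd loops.}
Consider the region $\Theta=0$. Suppose that $F^{(3)}$ and $F^{(5)}$ are analytic there and satisfy (ii) and (iii). For $F^{(5)}$, the bound on the weight amounts to an overall factor of $\pi$, as found at one and three loops.

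Since $F^{(1)}$ is constant, \eqref{onespinon} gives no logarithm in $F^{(3)}$. By section~\ref{sec:unique}, $F^{(3)}$ is constant. This agrees with the direct computation of \cite{Fang:2026}, which also gives the value of the constant.

Assume in addition that no new flux-tube state enters at order $g^3$. This is stronger than the estimate made in \cite{Basso:2018tif}. Fourier inversion then shows that the order $g^3$ term in \eqref{onespinon} is a constant. Hence $F^{(5)}$ has no logarithms, and it is constant too. Under these assumptions, the five-loop amplitude in this region is fixed by \eqref{F2} and \eqref{main} up to constants. This would extend by one order the iteration observed in \cite{Fang:2026}.

\section{Discussion}\label{sec:disc}

We have determined the kinematic dependence of the four-loop six-point ABJM amplitude from the flux tube and an ansatz modeled on the two-loop amplitude. The spinon pentagon transitions, which were left incomplete in \cite{Basso:2018tif}, were not needed. The dispersion relations and the two-loop data were enough.

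Two limitations should be kept in mind. First, the constants $C_\Theta$ are not fixed. They depend on the scheme-dependent constants in $M_{\rm BDS}$, and collinear logarithms cannot detect them. Second, the result is conditional on assumptions (i)--(iv), and we know of no direct four-loop computation to compare it with. The evidence for the assumptions is that an overdetermined problem has a solution. In particular, the $\zeta_3$ term of the spinon energy is reproduced in both Euclidean regions. Integrating the four-loop negative geometries, as proposed in \cite{Fang:2026}, would provide an independent test. A simple target is the expansion around $u_j=1$, where \eqref{main} gives
\beq
F^{(4)}=C_0-(1+2\zeta_2)\sum_j\theta_j^2+O(\theta^3)\,.
\eeq

It would be valuable to derive the last-entry condition from dual supersymmetry, as can be done in SYM \cite{CaronHuot:2011ky}. Our function also contains new information about the flux tube itself. Its leading-twist term constrains any finite-coupling proposal for the spinon measure, and its power corrections contain the first contributions of multi-particle states. Separating these states is the step required to repeat the present analysis at six loops.

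\appendix

\section{Flux tube integrals}\label{app:int}

Here we derive \eqref{averages}. The average \eqref{avg} converges for $|{\rm Im}\,X|<\pi$. Integration by parts gives $\vev{f'+Df+Xf}=0$. Applying this once and twice, and using $Q=\pi^2+D^2$, we find
\beq\label{ibp}
\vev D=-X\,,\qquad \vev Q=\tfrac12(X^2+\pi^2)\,,\qquad \vev{f;D}=-\vev{f'}\,,\qquad \vev{f;Q}=\tfrac12\vev{f''}+X\vev{f'}\,.
\eeq

Powers of $\gamma$ are generated by the Mellin-Barnes integral
\beq
\bigg\langle\frac{\Gamma(\frac12+\alpha+iu)\,\Gamma(\frac12+\alpha-iu)}{\Gamma(\frac12+iu)\,\Gamma(\frac12-iu)}\bigg\rangle=\Gamma(1+2\alpha)\,e^{-2\alpha b}\,,
\eeq
where $\Gamma(\cdot)$ is Euler's function. Expanding to third order in $\alpha$ gives
\beq\label{moments}
\vev\gamma=-2b\,,\qquad \vev{\gamma^2+Q}=4b^2+4\zeta_2\,,\qquad \vev{\gamma^3+3\gamma Q+\gamma''}=-8b^3-24\zeta_2b-16\zeta_3\,.
\eeq

For the derivatives of $\gamma$ we use, for $n\geqslant1$,
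\beq
\psi^{(n)}(\tfrac12+iu)=-\int_0^1\frac{x^{iu-1/2}\log^nx}{1-x}\,dx\,,\qquad \vev{x^{iu}}=\frac{\sqrt x\,(1+w)}{1+xw}\,.
\eeq
These imply $\vev{\psi^{(n)}(\frac12\pm iu)}=(-1)^{n+1}n!\,\big[\zeta_{n+1}-\Li_{n+1}(-w^{\pm1})\big]$, and so
\beq\label{derivs}
\vev{\gamma'}=K\,,\qquad \vev{\gamma''}=2P-4\zeta_3\,.
\eeq

The first and third lines of \eqref{averages} follow at once. For the second line, \eqref{ibp} and \eqref{moments} give
\beq
\vev{\gamma;\gamma^2}=b\,(2X^2-4\zeta_2)-16\zeta_3-\vev{\gamma''}-3\vev{\gamma;Q}\,.
\eeq
With $m$ as in \eqref{m}, we then have
\beq
\vev{\gamma;m}=b\big(\zeta_2-\tfrac12X^2\big)+4\zeta_3+\tfrac14\vev{\gamma''}-\vev{\gamma;Q}+\big(X+\tfrac{i\pi}{2}\big)\vev{\gamma'}\,.
\eeq
Substituting \eqref{ibp} and \eqref{derivs} yields the stated result.

\section{Uniqueness in the triangle}\label{app:tri}

Let $G$ be the difference of two solutions in the region $\Theta=\pi$. By (iv), both solutions have the symbol already determined at $\Theta=0$. So $G$ has weight at most three. It is cyclically symmetric and has no logarithms on the three edges $\theta_j=\pi/2$.

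The representation \eqref{fg} still holds. The coefficients $f_j$ and $\bar f_j$ now have weight at most one and no logarithms on the edges, so they are combinations of $1$, $\theta_l$ and $\log\sin\theta_l$. The first two conditions in \eqref{bc} hold with the upper sign. Together with cyclic symmetry, they give
\beq
f_j=k\big(\theta_{j+1}-\tfrac\pi2\big)+n\log\sin\theta_{j+1}\,,\qquad
\bar f_j=\bar k\big(\theta_{j+2}-\tfrac\pi2\big)+\bar n\log\sin\theta_{j+2}\,,
\eeq
with four constants $k,\bar k,n,\bar n$. By \eqref{A1},
\beq
A_1=(k+nc_2)(c_1-i)+(\bar k+\bar nc_3)(c_1+i)\,.
\eeq
The quadratic terms of $A_1-A_2$ must be a multiple of $c_1c_2+c_2c_3+c_3c_1=1$. This requires $n-\bar n=\bar n=-n$, so $n=\bar n=0$. The linear terms then give $\bar k=-k$.

It remains to show that $k=0$. Since $\theta_j=(\frac\pi2-\theta_{j+1})+(\frac\pi2-\theta_{j+2})$, the forms $\omega_j$ are bounded on the triangle. The differences $W_j-W_k$ are therefore continuous up to the corners. The absence of logarithms means that $W_{j+1}=W_{j+2}$ on the edge $\theta_j=\pi/2$. So all three $W_j$ agree at each corner, and the integral of $\omega_2-\omega_1$ along the edge $\theta_2=\pi/2$ must vanish. On this edge $\omega_1$ restricts to zero and $\theta_3=\frac\pi2-\theta_1$. We find
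\beq
0=\int\omega_2=-k\int_0^{\pi/2}\Big(\frac{i\pi}{2}-\theta_1\cot\theta_1+\theta_3\cot\theta_3\Big)d\theta_1=-\frac{i\pi^2}{4}\,k\,.
\eeq
Hence $k=0$, all the $W_j$ are equal, and $G$ is constant.

\end{document}
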